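# Self-Distillation is Optimal Among All Rotation-Equivariant Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecoiu, Mukherjee and Sur showed that multi-step self-distillation attains the best limiting prediction risk among spectral shrinkage estimators, and asked whether the optimal rule is Bayes under some prior. We show that in Gaussian linear regression the restriction to spectral shrinkage can be dropped. Consider an oracle that may use any measurable predictor and knows the covariance, the signal and the noise level up to a common rotation of feature space. Self-distillation with data-driven weights matches this oracle asymptotically. The result is uniform over bounded signals and over covariance matrices of bounded norm and trace $O(n)$, in any dimension $p$. When $p=O(n)$, any number $k\le n^{1/4}$ of steps comes within $O(k^{-1/10})$ of the oracle. Self-distillation is therefore asymptotically Bayes for every rotation-invariant prior on this class, and asymptotically minimax on every orbit. We also give the optimal risk in closed form for general covariance. Counterexamples show that neither Gaussianity nor the bound on the signal can be removed.

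## 1 Introduction

Self-distillation refits a model on a mixture of the observed responses and its own earlier predictions. Lecoiu, Mukherjee and Sur [1] determined what this achieves for ridge regression. The iterates are spectral shrinkage estimators $f(X^\top X/n)X^\top y/n$, and with suitable tuning they attain the smallest limiting prediction risk in that class. This takes $s$ steps when the covariance has $s$ spikes, and a growing number of steps in general.

It remained open whether this class is the right benchmark. A spectral rule with a fixed filter is linear in $y$. When the signal is aligned with the covariance, however, the responses carry information about the population eigenvectors, and the design carries information about the signal. A nonlinear procedure might exploit both. We prove that, for Gaussian data, no procedure gains from doing so unless it has prior information about the coordinate system.

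Our contributions are as follows.

1. Self-distillation is asymptotically optimal among all rotation-equivariant predictors, linear or not (Theorem 3.1). The covariance may be singular, the dimension is unrestricted, and no limiting spectrum is assumed. For $p=O(n)$ we give a finite-sample rate.
2. The domination holds sample by sample. Up to a vanishing error, any equivariant estimator loses exactly its squared distance from self-distillation (Theorem 3.2).
3. We compute the optimal risk in closed form and identify it with the spectral optimum of [1] (Theorem 3.3 and Corollary 3.4). The estimators of [1] are thus asymptotically optimal for the Haar prior, which answers the question raised in their discussion.
4. The optimality fails for a Rademacher design. It also fails, for every predictor, if the bound on $\|\beta\|$ is replaced by a bound on $\beta^\top\Sigma\beta$ (Proposition 3.5).

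The main new tool is a deterministic matrix inequality (Lemma B.2). It forces the posterior mean under a Haar prior to be close to a smooth spectral filter, without evaluating any integral over the orthogonal group.

### 1.1 Related Work

The closest results compare estimators within the spectral class. Besides [1], Dang, Patil and Rinaldo [6] optimize the distillation weight. Lu, Goodhill and Hu [2] minimize the leave-one-out risk over a Krylov space. They reach the best spectral risk at a polynomial rate when the oracle filter is analytic, and they allow non-Gaussian designs. They note that the oracle filter was known in closed form only in special cases, namely isotropic and spiked models. Stark, Köstenberger and Dörnemann [3] characterize when ridge regression or interpolation is optimal among continuous filters. Cheng [4] gives dimension-free risk formulas for spectral filters, and Kim et al. [5] compare monotone filters up to constant factors.

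The earlier sharp results against arbitrary estimators that we know for this problem rely on isotropy. Dicker [7] proves that ridge regression is asymptotically minimax on spheres when $\Sigma=I$. Ridge regression is also the posterior mean for an isotropic Gaussian signal independent of the design, the random-effects setting of [8]. In covariance estimation [9], equivariance alone forces an estimator to be diagonal in the sample eigenbasis. In regression the problem is to control how the shrinkage factors depend on $y$.

Several ingredients are borrowed.

- Bounding an invariant rule by a Bayes risk over rotations is classical; see [10] for its use in learning theory.
- Inequality (B.1) is of van Trees type [11].
- The functional $J_n$ below is a score-matching objective [12].
- For polynomials, identity (C.1) is the leave-one-out recursion of [2].
- The boundary analysis in Appendix D follows [13, 14].

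### 1.2 Paper Organization

Section 2 defines the model, the estimator and the benchmark. Section 3 states the results, Section 4 outlines the argument, and Section 5 lists open problems. Full proofs are in the appendices.

## 2 Preliminaries

### 2.1 Problem Setup

We observe $n$ independent samples from
$$y_i=x_i^\top\beta+\varepsilon_i,\qquad x_i\sim N(0,\Sigma),\quad \varepsilon_i\sim N(0,\sigma^2),$$
with $x_i\in\mathbb R^p$ independent of $\varepsilon_i$. They are collected in $X$ and $y$. Write $\theta=(\Sigma,\beta,\sigma^2)$. Norms are Euclidean for vectors and operator norms for matrices.

**Assumption 2.1.** For a constant $L\ge1$, $\theta$ lies in the set $\mathcal P_n(L)$ of parameters, of any dimension $p$, that satisfy
$$\|\Sigma\|\le L,\qquad \operatorname{tr}\Sigma\le Ln,\qquad \|\beta\|\le L,\qquad L^{-1}\le\sigma^2\le L.$$

For a suitable $L$, this covers the spiked and general covariance models of [1] with Gaussian data.

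### 2.2 Self-Distillation

Let $m=\lceil\sqrt n\rceil$, and let $(X',y')$ be the first $n-m$ samples. Put
$$\widehat\Sigma=X'^\top X'/n,\qquad \widehat b=X'^\top y'/n,\qquad \widehat\beta_f=f(\widehat\Sigma)\widehat b.$$
Fix any penalty $\lambda>0$. As in [1], self-distillation with weights $\xi_1,\dots,\xi_k\in\mathbb R$ is the recursion
$$\beta^{(0)}=(\widehat\Sigma+\lambda I)^{-1}\widehat b,\qquad \beta^{(t)}=(\widehat\Sigma+\lambda I)^{-1}\big[(1-\xi_t)\widehat b+\xi_t\widehat\Sigma\beta^{(t-1)}\big].$$
Let $b_j=\widehat\Sigma^j(\widehat\Sigma+\lambda I)^{-j-1}\widehat b$. Induction gives $\beta^{(k)}=b_0+\sum_{j=1}^kT_j(b_j-b_{j-1})$, where $T_j=\xi_k\cdots\xi_{k-j+1}$. Every $(T_1,\dots,T_k)$ with nonzero entries arises in this way. The possible outputs therefore fill all but a null subset of the affine space
$$\mathcal S_k=\Big\{\widehat\beta_f:\ f(x)=\frac1{x+\lambda}+\sum_{j=2}^{k+1}\frac{c_j}{(x+\lambda)^j},\ \ c_j\in\mathbb R\Big\}.$$

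We define $\widehat\beta_{\rm SD}^{(k)}$ as the least squares fit over $\mathcal S_k$ on the remaining $m$ samples. Given $(X',y')$, this fit has a density on $\mathcal S_k$ (Lemma A.1). It is thus almost surely the output of a $k$-step self-distillation. It uses no knowledge of $\theta$ or $L$.

### 2.3 Prediction Risk and the Orbit Benchmark

Let $(x_0,y_0)$ be a new sample. A *predictor* is any measurable, possibly randomized, function $\widehat y$ of $(x_0,X,y)$. Its risk is $r_n(\widehat y,\theta)=\mathbb E_\theta(y_0-\widehat y)^2$. An estimator $\widetilde\beta$ has loss $\mathcal L(\widetilde\beta)=\|\widetilde\beta-\beta\|_\Sigma^2$, where $\|u\|_\Sigma^2=u^\top\Sigma u$, and risk $\sigma^2+\mathbb E\mathcal L(\widetilde\beta)$.

For an orthogonal matrix $O$, let $O\theta=(O\Sigma O^\top,O\beta,\sigma^2)$. This action preserves the spectrum of $\Sigma$ and the alignment of $\beta$ with each eigenspace.

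**Definition 2.2.** With $dO$ denoting Haar measure, the *orbit Bayes risk* is
$$\mathcal B_n(\theta)=\inf_{\widehat y}\int r_n(\widehat y,O\theta)\,dO.$$

The infimum runs over all predictors, including those designed for the given orbit. In particular $\mathcal B_n(\theta)\le\sup_O r_n(\widehat y,O\theta)$ for every $\widehat y$.

A predictor is *equivariant* if its law is unchanged when all covariates are rotated. An estimator is equivariant if $\widetilde\beta(XO^\top,y)=O\widetilde\beta(X,y)$. Such rules have constant risk on orbits, so their risk is at least $\mathcal B_n(\theta)$. Examples include spectral shrinkage, partial least squares and radial kernel methods. So are fully connected networks trained by gradient descent from an isotropic Gaussian initialization.

## 3 Main Results

### 3.1 Optimality Among All Predictors

We allow the oracle $m$ extra samples. Since $\mathcal B_{n+m}\le\mathcal B_n$, this only strengthens the comparison. Define
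$$e_{n,k}(\theta)=r_n\big(\widehat\beta^{(k)}_{\rm SD},\theta\big)-\mathcal B_{n+m}(\theta)\ \ge0.$$

**Theorem 3.1 (Optimality of self-distillation).** Fix $L\ge1$ and $\lambda>0$.

(a) If $k_n\to\infty$ and $k_n\le n^{1/4}$, then
$$\sup_{\theta\in\mathcal P_n(L)}e_{n,k_n}(\theta)\longrightarrow0.$$

(b) There is a constant $C=C(L,\lambda)$ such that, for $n\ge16$, $1\le k\le n^{1/4}$ and every $\theta\in\mathcal P_n(L)$ with $\operatorname{rank}\Sigma\le Ln$,
$$e_{n,k}(\theta)\le Ck^{-1/10}.$$

The proof is in Appendix E. A rotation-invariant prior is a mixture of Haar priors on orbits. Hence this single estimator is asymptotically Bayes for every rotation-invariant prior on $\mathcal P_n(L)$, and asymptotically minimax on every rotation-invariant subset. The next result compares losses on the same sample.

**Theorem 3.2 (Domination and uniqueness).** Let $n\ge16$, $1\le k\le n^{1/4}$ and $\theta\in\mathcal P_n(L)$. For any equivariant estimator $\widetilde\beta$, put $d=\|\widetilde\beta-\widehat\beta_{\rm SD}^{(k)}\|_\Sigma$. Then
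$$\mathcal L(\widetilde\beta)=\mathcal L\big(\widehat\beta^{(k)}_{\rm SD}\big)+d^2+2\Delta d$$
for a random variable $\Delta$ with $\mathbb E\Delta^2\le e_{n,k}(\theta)+C(L,\lambda)\,n^{-1/2}$. In particular, $\mathcal L(\widetilde\beta)\ge\mathcal L(\widehat\beta^{(k)}_{\rm SD})-\Delta^2$.

### 3.2 The Optimal Risk under General Covariance

Let $t_j$ be the eigenvalues of $\Sigma$, and let $\beta_j$ be the coordinates of $\beta$ in a corresponding eigenbasis. Define
$$\kappa_n=\frac1n\sum_jt_j\delta_{t_j},\qquad G_n=\sum_j\beta_j^2\delta_{t_j}.$$
Suppose these converge weakly to $\kappa$ and $G$. Consider the Marchenko–Pastur equation
$$z=-\frac1v+\int\frac{d\kappa(t)}{1+tv}.\tag{3.1}$$
Let $D$ be the set of real $x$ for which (3.1), with $z=x$, has a solution $v(x)$ in the open upper half-plane $\mathbb C^+$. That solution is unique (Appendix D). Set
$$\Theta(x)=\int\frac{t\,dG(t)}{|1+tv(x)|^2},\qquad \mathrm{df}=\frac1\pi\int_D\frac{\Theta(x)}{\sigma^2+\Theta(x)}\operatorname{Im}v(x)\,dx.$$

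**Theorem 3.3.** Let $\theta_n\in\mathcal P_n(L)$ satisfy $\kappa_n\Rightarrow\kappa$, $G_n\Rightarrow G$ and $\sigma_n\to\sigma$. Let $k_n\to\infty$ with $k_n\le n^{1/4}$. Then $\mathrm{df}<1$, and
$$\lim\mathcal B_{n+m}(\theta_n)=\lim\mathcal B_n(\theta_n)=\lim r_n\big(\widehat\beta_{\rm SD}^{(k_n)},\theta_n\big)=\frac{\sigma^2}{1-\mathrm{df}}.$$

For $\Sigma=I$ and $p/n\to c$, one finds $\Theta(x)=\|\beta\|^2x/c$. The formula then reduces to the risk of optimally tuned ridge regression [7, 8].

We now specialize to the setting of [1]. There $p/n\to c\in(0,\infty)$, the noise level is fixed, and the eigenvalues of $\Sigma$ are bounded away from zero. Their empirical law converges to $H$, so $d\kappa=ct\,dH$, and $G_n\Rightarrow G$. We use three results from [1, Sections 3.1–3.3].

- **(F1)** For continuous $f$, the loss of $f(X^\top X/n)X^\top y/n$ converges almost surely to a constant $\mathcal R^{\rm pred}(f)$, which depends only on $f$ and $(c,H,G,\sigma^2)$. Write $\mathcal R_*=\inf_f\mathcal R^{\rm pred}(f)$.
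- **(F2)** Their self-distilled estimator tuned by generalized cross-validation has loss at most $\mathcal R_*+o_P(1)$.
- **(F3)** In their spiked model with $s$ distinct spikes, so does an $s$-step estimator with suitable stage-dependent penalties.

**Corollary 3.4.** In this setting the following hold.

(a) $\sigma^2+\mathcal R_*=\sigma^2/(1-\mathrm{df})$.

(b) Let $\widehat\beta^\circ$ be an equivariant estimator with loss at most $\mathcal R_*+o_P(1)$. Examples are $\widehat\beta_{\rm SD}^{(k_n)}$ and the estimators in (F2) and (F3). Then every sequence of equivariant estimators satisfies
$$\mathcal L(\widetilde\beta)=\mathcal R_*+(1+o_P(1))\,\|\widetilde\beta-\widehat\beta^\circ\|_\Sigma^2+o_P(1).$$

Both proofs are in Appendix E. By (F1), the formula in (a) also holds for the non-Gaussian designs allowed in [1]. Since (F2) holds for those designs too, Gaussian data are least favorable among them.

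### 3.3 Necessity of the Assumptions

One might hope for Theorem 3.1 under any design with independent standardized entries. One might also hope to replace the bound on $\|\beta\|$ by the scale-free condition that $\beta^\top\Sigma\beta$ is bounded. Both extensions are false.

**Proposition 3.5.**

(a) Let $X$ have independent uniform $\pm1$ entries, with $p=\lfloor n/2\rfloor$. Let $\beta$ be the first coordinate vector, and let the noise be $N(0,1/25)$. Then $\mathcal R_*>0$, but some equivariant estimator equals $\beta$ with probability tending to one.

(b) There is a constant $c_1>0$ with the following property in the Gaussian model. For all large $n$ and every predictor $\widehat y$, some $\theta$ with $p\le n/2$, $\|\Sigma\|\le1$, $\sigma^2=1$ and $\beta^\top\Sigma\beta\le1$ satisfies
$$r_n(\widehat y,\theta)\ge\mathcal B_n(\theta)+c_1.$$

The proof is in Appendix F.

## 4 Proof Outline

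**Step I: From prediction to denoising.** Add the test point to the sample, giving $N$ observations. Let $\bar\varepsilon$ be the posterior mean of the noise vector under the Haar prior. By Cauchy–Schwarz, every predictor has Bayes risk at least $N\sigma^4/\mathbb E\|\bar\varepsilon\|^2$.

**Step II: The posterior mean is spectral.** The posterior expected log-likelihood cannot increase when the design is rotated. The first-order condition expresses $\bar\beta\wedge X^\top y$, where $\bar\beta$ is the posterior mean of the signal, as a commutator of $X^\top X$ with the posterior mean of a precision matrix. Global optimality forces this commutator to be small on short spectral intervals. On each such interval $\bar\beta$ is therefore almost parallel to $X^\top y$. This gives $\bar\varepsilon\approx g(XX^\top/n)y$ for a smooth function $g$ (Appendix B).

**Step III: From the filter to self-distillation.** A leave-one-out identity turns $g$ into a spectral estimator whose risk matches the bound of Step I. Jackson's theorem approximates this estimator within $\mathcal S_k$ (Appendix C).

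**Step IV: Arbitrary dimension.** Step II needs $\operatorname{rank}\Sigma=O(n)$. In general we reveal the low-variance directions to the oracle. The closed form of the risk shows that this helps the oracle by a vanishing amount (Appendix D).

## 5 Discussion

For Gaussian data, the spectral optimum of [1] is the information-theoretic limit for procedures that have no preferred coordinates. Three questions remain.

- We do not expect the exponent $1/10$ to be sharp, and we have no rate when $\operatorname{rank}\Sigma\gg n$.
- We do not know how far the bounds on $\|\Sigma\|$ and $\operatorname{tr}\Sigma$ can be relaxed.
- The estimator in Proposition 3.5(a) uses exhaustive search. Self-distillation might still be optimal for non-Gaussian designs among efficient equivariant algorithms.

# Appendix

## A Preliminaries

In Appendices A–E, $n\ge16$ and $\theta\in\mathcal P_n(L)$. The constants $C,c_0>0$ depend only on $L$ and $\lambda$.

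For a sample of any size $N\le2n$, write $K=XX^\top/n$. The bound $\mathbb E\|X\|\le\sqrt{\operatorname{tr}\Sigma}+\sqrt{N\|\Sigma\|}$ and Gaussian concentration give a constant $M\ge1$ such that
$$\mathbb P(\|K\|\ge t)\le e^{-c_0nt},\qquad t\ge M.\tag{A.1}$$
In particular, each fixed moment of $\|K\|$, $\|y\|^2/n$, $\|\varepsilon\|^2/n$ and $\|X^\top y\|/n$ is bounded.

Using a sample of size $n_1=n-m+1$, define measures $F_n$ and $\mu_n$ by
$$\int\varphi\,dF_n=\frac1{n_1}\mathbb E\operatorname{tr}\varphi(K),\qquad \int\varphi\,d\mu_n=\frac1{n_1}\mathbb E\,y^\top\varphi(K)y.$$
Put
$$J_n(g)=2\sigma^2\int g\,dF_n-\int g^2\,d\mu_n.$$
For $0<\delta\le1/2$, let $\mathcal G_\delta$ be the set of $C^2$ functions supported in $[-2,M+2]$ with
$$|g|\le1,\qquad |g'|\le2\delta^{-4},\qquad |g''|\le4\delta^{-9}.$$

**Lemma A.1.** Let $\mathcal A$ be an affine space of dimension $d\le m-2$, and suppose $\Sigma$ is positive definite on its direction space. The least squares fit over $\mathcal A$ from $m$ samples has a density on $\mathcal A$. Its risk is
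$$\Big(1+\frac d{m-d-1}\Big)\min_{a\in\mathcal A}\big(\sigma^2+\mathcal L(a)\big).$$

*Proof.* At the minimizer $a$, the Gaussian residual $y_i-x_i^\top a$ is uncorrelated with the $d$ regressors, and hence independent of them. The fit is therefore ordinary least squares in a well-specified Gaussian model. Its risk follows from the mean of an inverse Wishart matrix. ∎

The lemma applies to $\mathcal S_k$, whose directions lie in the range of $\Sigma$. For $k\le n^{1/4}$ the factor is at most $1+4/k$. Comparison with ridge regression then gives $r_n(\widehat\beta^{(k)}_{\rm SD},\theta)\le C$.

**Lemma A.2.** For $\eta\ge0$, let $\theta^\eta$ be the restriction of $\theta$ to the eigenspaces of $\Sigma$ with eigenvalue above $\eta$. Then $\mathcal B_N(\theta)\ge\mathcal B_N(\theta^\eta)$ for every $N$.

*Proof.* Split $\Sigma=\Sigma_1\oplus\Sigma_2$ and $\beta=(\beta_{(1)},\beta_{(2)})$, with the retained block first. Take samples $(u_i,w_i)$ from $O_1\theta^\eta$, where $O_1$ is Haar. Draw independent $u_i'\sim N(0,\Sigma_2)$ and an independent Haar matrix $O_2$ of size $p$. Then
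$$\big(O_2(u_i,u_i'),\ w_i+u_i'^\top\beta_{(2)}\big)$$
are samples from $O\theta$, where $O=O_2(O_1\oplus I)$ is Haar. Apply any predictor to them and subtract $u_0'^\top\beta_{(2)}$. This predicts $w_0$ with the same error. ∎

**Lemma A.3.** Let $K$ have size $n_1$. Let $\nu$ be either its empirical eigenvalue distribution or its spectral measure at a coordinate vector. Then
$$\int_0^\infty\big\|(\nu-F_n)([0,t])\big\|_{L^4}\,dt\le Cn^{-1/2}.$$

*Proof.* Let $j$ be the number of eigenvalues in $[0,t]$. By interlacing, replacing one sample changes $j$ by at most one. The bounded differences inequality gives $\|j-\mathbb Ej\|_{L^4}\le C\sqrt n$.

The law of $K$ is orthogonally invariant. So, given $j$, the mass of $[0,t]$ under the spectral measure is $\mathrm{Beta}(j/2,(n_1-j)/2)$. This lies within $Cn^{-1/2}$ of $j/n_1$ in $L^4$.

These bounds handle $t\le M$. For $t>M$, the integrand is at most $2e^{-c_0nt/4}$ by (A.1). ∎

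## B The Lower Bound

**Proposition B.1.** If $\operatorname{rank}\Sigma\le Ln$, then for $0<\delta\le1/2$,
$$\frac{\sigma^4}{\mathcal B_{n+m}(\theta)}\le\sup_{g\in\mathcal G_\delta}J_n(g)+C\big(\delta+\delta^{-9}n^{-1/4}\big).$$

By Lemma A.2 with $\eta=0$, we may assume that $\Sigma$ is invertible and $p\le Ln$. This reduction does not change $J_n$, and the case $\Sigma=0$ is immediate.

Throughout this appendix, $O$ is Haar and $(X,y)$ consists of $N=n+m+1$ samples from $O\theta$, indexed from $0$. Write
$$\bar\beta=\mathbb E[O\beta\mid X,y],\qquad \bar\varepsilon=\mathbb E[\varepsilon\mid X,y]=y-X\bar\beta.$$
The law of $(K,y,\varepsilon)$ does not depend on $O$. For vectors $u$ and $b$, put
$$\|u\wedge b\|^2=\|u\|^2\|b\|^2-\langle u,b\rangle^2=\sum_{i<j}(u_ib_j-u_jb_i)^2.$$

**Lemma B.2.** Let $S$ be symmetric, let $0\preceq A\preceq aI$, and let $u,b$ be vectors. Suppose that
$$U\longmapsto\tfrac12\operatorname{tr}(AUSU^\top)-u^\top Ub$$
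is minimized over the orthogonal group at the identity. Let $I_1,\dots,I_q$ be disjoint intervals of length $\ell$, and let subscripts denote the corresponding spectral projections of $S$. Then
$$\sum_{l=1}^q\|u_{I_l}\wedge b_{I_l}\|\le2\sqrt{a\,\|u\|\,\|b\|\,\ell\,(4+\log q)}.$$

**Lemma B.3.** There is a function $g\in\mathcal G_\delta$, depending on $(X,y)$, such that
$$\frac1N\mathbb E\|\bar\varepsilon-g(K)y\|^2\le C\big(\delta+n^{-1}\delta^{-4}\big).$$

**Lemma B.4.** We have
$$\mathbb E\sup_{g\in\mathcal G_\delta}\Big|\frac{2\langle g(K)y,\varepsilon\rangle-\|g(K)y\|^2}N-J_n(g)\Big|\le C\delta^{-9}n^{-1/4}.$$

### B.1 Proof of Proposition B.1

Let $\widehat y$ be a predictor of finite Bayes risk, computed from $x_0$ and the other $n+m$ samples. It is independent of $\varepsilon_0$. Also, $y_0-\widehat y$ is a function of $(X,y)$ and independent randomness. Hence
$$\sigma^2=\mathbb E[(y_0-\widehat y)\varepsilon_0]=\mathbb E[(y_0-\widehat y)\bar\varepsilon_0].$$
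Cauchy–Schwarz and exchangeability give
$$\frac{\sigma^4}{\mathcal B_{n+m}(\theta)}\le\mathbb E\bar\varepsilon_0^2=\frac1N\mathbb E\|\bar\varepsilon\|^2.\tag{B.1}$$
Take $g$ from Lemma B.3. Since $g(K)y$ is a function of $(X,y)$,
$$\mathbb E\|\bar\varepsilon\|^2=\mathbb E\big[2\langle g(K)y,\varepsilon\rangle-\|g(K)y\|^2\big]+\mathbb E\|\bar\varepsilon-g(K)y\|^2.$$
Apply Lemma B.4 to the first term and Lemma B.3 to the second. ∎

### B.2 Proof of Lemma B.2

Take $S=\operatorname{diag}(d_1,d_2,\dots)$ with $d_1\le d_2\le\cdots$. Differentiating along a rotation in the $(i,j)$ plane gives
$$u_ib_j-u_jb_i=(d_j-d_i)A_{ij}.\tag{B.2}$$

Write $A=\int_0^aQ_s\,ds$, where $Q_s$ is the spectral projection of $A$ on $(s,\infty)$. Let $r_s$ be its rank, and put
$$\Gamma_s=\operatorname{tr}(Q_sS)-\sum_{i\le r_s}d_i.$$
Choose $U$ so that $U^\top AU$ is diagonal with nonincreasing entries. Then $U^\top Q_sU$ projects onto the first $r_s$ coordinates for every $s$. Minimality at the identity yields
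$$\int_0^a\Gamma_s\,ds=\operatorname{tr}(AS)-\operatorname{tr}(AUSU^\top)\le4\|u\|\|b\|.\tag{B.3}$$

Fix $s$, and write $Q=Q_s$, $r=r_s$ and $\tau=d_{\max(r,1)}$. Since $\operatorname{tr}Q=r$ and $0\le Q_{ii}\le1$,
$$\Gamma_s=\sum_i(d_i-\tau)(Q_{ii}-\mathbf 1_{i\le r})=\sum_i|d_i-\tau|\,|Q_{ii}-\mathbf 1_{i\le r}|.$$
Because $Q$ is a projection, $\sum_{j\ne i}Q_{ij}^2=Q_{ii}(1-Q_{ii})\le|Q_{ii}-\mathbf 1_{i\le r}|$. Therefore
$$\sum_{i<j}\big(|d_i-\tau|+|d_j-\tau|\big)Q_{ij}^2\le\Gamma_s.\tag{B.4}$$

For $d_i,d_j\in I_l$ we have
$$(d_i-d_j)^2\le w_l\big(|d_i-\tau|+|d_j-\tau|\big),\qquad w_l=\min\Big\{\ell,\frac{\ell^2}{2\operatorname{dist}(\tau,I_l)}\Big\}.$$
At most one interval contains $\tau$. On each side of $\tau$, the $j$th nearest interval is at distance at least $(j-1)\ell$. Hence $\sum_lw_l\le\ell(4+\log q)$. Cauchy–Schwarz and (B.4) give
$$\sum_l\Big(\sum_{i<j,\ d_i,d_j\in I_l}(d_i-d_j)^2Q_{ij}^2\Big)^{1/2}\le\sqrt{\ell(4+\log q)\,\Gamma_s}.$$

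The left side is a seminorm of $Q$. By (B.2), its value at $A$ is the sum to be bounded. Integrate over $s$, and use the triangle inequality, Cauchy–Schwarz and (B.3). ∎

### B.3 Proof of Lemma B.3

**Step 1: The posterior satisfies the hypothesis of Lemma B.2.** Put
$$S=\frac{X^\top X}n,\qquad b=\frac{X^\top y}n,\qquad A_O=O\Big(\Sigma^{-1}+\frac{\beta\beta^\top}{\sigma^2}\Big)O^\top,\qquad \bar A=\mathbb E[A_O\mid X,y].$$
Up to a term free of $O$, the log-likelihood is
$$\Lambda(O)=-n\Big[\tfrac12\operatorname{tr}(A_OS)-\sigma^{-2}(O\beta)^\top b\Big].$$
Fix the data and an orthogonal matrix $U$. Invariance of Haar measure gives $\mathbb E[e^{\Lambda(U^\top O)-\Lambda(O)}\mid X,y]=1$. By Jensen's inequality,
$$\tfrac12\operatorname{tr}(\bar AS)-\sigma^{-2}\bar\beta^\top b\le\tfrac12\operatorname{tr}(\bar AUSU^\top)-\sigma^{-2}\bar\beta^\top Ub.$$

Let $V$ be the spectral subspace of $S$ for $[\delta,\infty)$, and restrict to matrices $U$ that fix $V^\perp$ pointwise. The compressions of $(S,\bar A,\bar\beta/\sigma^2,b)$ to $V$ then satisfy the hypothesis of Lemma B.2. The compression of $\bar A$ has norm at most
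$$a:=\delta^{-1}\|S^{1/2}\bar AS^{1/2}\|\le\frac1{\delta n}\mathbb E\big[\|XA_OX^\top\|\,\big|\,X,y\big].$$
Now $\|XA_OX^\top\|\le\|Z\|^2+\|XO\beta\|^2/\sigma^2$, where $Z=XO\Sigma^{-1/2}$ is a standard Gaussian $N\times p$ matrix. Since $p\le Ln$, we get $\mathbb Ea\le C/\delta$.

Set $\ell=\delta^4$ and fix a shift $s\in[0,\ell)$. Consider the intervals $[t,t+\ell)$ with $t\in s+\ell\mathbb Z$. Let $\mathcal I$ be the collection of those with $\delta\le t<M$, so that $|\mathcal I|\le C\delta^{-4}$. Using $\|\bar\beta\|\le L$, Lemma B.2 gives
$$\mathbb E\sum_{I\in\mathcal I}\|\bar\beta_I\wedge b_I\|\le C\sqrt{\delta^3\log(1/\delta)}\le C\delta.\tag{B.5}$$

**Step 2: Passing to sample space.** For vectors in $\mathbb R^N$, the subscript $I$ denotes the spectral projection of $K$. Use the singular vectors of $X$ as coordinates, with $d_i$ the nonzero eigenvalues of $S$. Let $\tilde y_i$ and $\tilde m_i$ be the coordinates of $y/\sqrt n$ and $X\bar\beta/\sqrt n$. Then $b_i=\sqrt{d_i}\,\tilde y_i$ and $\tilde m_i=\sqrt{d_i}\,\bar\beta_i$, so
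$$\tilde m_i\tilde y_j-\tilde m_j\tilde y_i=\sqrt{d_i/d_j}\,(\bar\beta_ib_j-\bar\beta_jb_i)-(1-d_i/d_j)\,\tilde m_j\tilde y_i.$$
If $d_i\le d_j$ lie in the same $I\in\mathcal I$, then $0\le1-d_i/d_j\le\delta^3$. Since $\bar\varepsilon=y-X\bar\beta$, it follows that
$$\frac1n\|\bar\varepsilon_I\wedge y_I\|\le\|\bar\beta_I\wedge b_I\|+\frac{\delta^3}n\|(X\bar\beta)_I\|\,\|y_I\|.$$
Summing over $I$ and using (B.5),
$$\mathbb E\sum_{I\in\mathcal I}\|\bar\varepsilon_I\wedge y_I\|\le Cn\delta.\tag{B.6}$$

**Step 3: A step function.** Let $e$ be the unit vector along $(XO\beta)_I$, or zero if that vector vanishes. The vectors $\varepsilon_I$ and $y_I$ differ by a multiple of $e$, so $\|\varepsilon_I\|\le\|y_I\|+|\langle\varepsilon,e\rangle|$. Taking conditional expectations gives
$$\|\bar\varepsilon_I\|\le\|y_I\|+\zeta_I,\qquad \zeta_I=\mathbb E\big[|\langle\varepsilon,e\rangle|\,\big|\,X,y\big].$$
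Since $e$ is independent of $\varepsilon$, we have $\mathbb E\zeta_I^2\le\sigma^2$.

For $I=[t,t+\ell)$ with $\delta\le t<M$, write $\bar\varepsilon_I=\gamma_0y_I+\rho$ with $\rho\perp y_I$. Take $\gamma_0=0$ if $y_I=0$. Let $\gamma(t)$ be $\gamma_0$ clipped to $[-1,1]$. Then $|\gamma_0-\gamma(t)|\,\|y_I\|\le\zeta_I$. Moreover,
$$\|\rho\|^2\le\|\rho\|(\|y_I\|+\zeta_I)\le\|\bar\varepsilon_I\wedge y_I\|+\tfrac12\|\rho\|^2+\tfrac12\zeta_I^2.$$
Consequently,
$$\|\bar\varepsilon_I-\gamma(t)y_I\|^2\le2\|\bar\varepsilon_I\wedge y_I\|+2\zeta_I^2.\tag{B.7}$$

Set $\gamma(t)=1$ for $-1\le t<\delta$, and $\gamma(t)=0$ for $t<-1$ or $t\ge M$. Let $g_s$ equal $\gamma(t)$ on $[t,t+\ell)$ for each $t\in s+\ell\mathbb Z$. We bound $\mathbb E\|\bar\varepsilon-g_s(K)y\|^2$ interval by interval.

- Intervals with $t<\delta$ contain only eigenvalues below $2\delta$. They contribute at most $\mathbb E\|(X\bar\beta)_{[0,2\delta)}\|^2\le2\delta nL^2$.
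- Intervals with $t\ge M$ contribute at most $\sigma^2N\,\mathbb P(\|K\|\ge M)\le C$.
- Intervals in $\mathcal I$ contribute at most $C(n\delta+\delta^{-4})$, by (B.6) and (B.7).

Thus $\mathbb E\|\bar\varepsilon-g_s(K)y\|^2\le C(n\delta+\delta^{-4})$ for every $s$.

**Step 4: Smoothing.** By convexity, the same bound holds for the average over shifts,
$$\bar g(x)=\frac1\ell\int_0^\ell g_s(x)\,ds=\frac1\ell\int_{x-\ell}^x\gamma(t)\,dt.$$
This function is bounded by $1$, is supported in $[-1,M+1]$, and is $2\delta^{-4}$-Lipschitz. Take a smooth probability density $\chi$ supported in $[-1,1]$ with $\|\chi'\|_{L^1}\le2$. Let $g$ be the convolution of $\bar g$ with $\delta^{-5}\chi(\cdot/\delta^5)$. Then $g\in\mathcal G_\delta$ and $|g-\bar g|\le2\delta$, which proves the lemma. ∎

### B.4 Proof of Lemma B.4

For $w\in\{y,\varepsilon\}$, put $T(t)=w^\top e^{itK}y/N$. Let $T_1(t)$ be the same statistic for the first $n_1$ samples, normalized by $n_1$. We claim that
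$$\|T(t)-\mathbb ET_1(t)\|_{L^2}\le C(1+|t|)n^{-1/4}.\tag{B.8}$$

*Variance.* Write $X=Z\Sigma^{1/2}$ and $\varepsilon=\sigma\xi$, with $(Z,\xi)$ standard Gaussian. In any unit direction for $(Z,\xi)$, the derivatives of $y$ and $\varepsilon$ have norm at most $C$. The derivative of $e^{itK}$ has norm at most $C|t|\,\|X\|/n$. The Gaussian Poincaré inequality therefore gives $\operatorname{Var}T(t)\le C(1+t^2)/n$.

*Mean.* Let $P$ project onto the first $n_1=N-2m$ coordinates. We have
$$K-PKP=(I-P)K+PK(I-P).$$
Duhamel's formula then bounds $\|e^{itK}y-e^{itPKP}Py\|$ by
$$\|(I-P)y\|+\Big|\int_0^t\Big(\|(I-P)Ke^{isK}y\|+\|K\|\,\|(I-P)e^{isK}y\|\Big)ds\Big|.$$
The coordinates of $y$, $Ke^{isK}y$ and $\|K\|e^{isK}y$ are exchangeable. Each norm above therefore has second moment at most $Cm$. Since $e^{itPKP}Py$ lies in the range of $P$, Cauchy–Schwarz gives
$$|\mathbb ET(t)-\mathbb ET_1(t)|\le C(1+|t|)\sqrt{m/n}.$$
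This proves (B.8).

Now $\mathbb ET_1(t)$ equals $\int e^{itx}d\mu_n$ when $w=y$, and $\sigma^2\int e^{itx}dF_n$ when $w=\varepsilon$. For $g\in\mathcal G_\delta$ and $\varphi\in\{g,g^2\}$, write $\varphi(x)=\int\widehat\varphi(t)e^{itx}dt$. By Plancherel's theorem, $\|(1+t^2)\widehat\varphi\|_{L^2}\le C\delta^{-9}$. Hence the supremum in the lemma is at most the sum, over the two choices of $w$, of
$$C\delta^{-9}\Big(\int\frac{|T(t)-\mathbb ET_1(t)|^2}{(1+t^2)^2}\,dt\Big)^{1/2}.$$
Take expectations and apply (B.8). ∎

## C The Upper Bound

This appendix makes no assumption on the rank of $\Sigma$. Constants $C_q$ may also depend on $q$. Write $g[x,t]=(g(x)-g(t))/(x-t)$, extended by continuity.

**Proposition C.1.** Let $g\in\mathcal G_\delta$ satisfy $J_n(g)\ge q>0$, and let $\delta^{-9}\le k\le n^{1/4}$. Then
$$r_n\big(\widehat\beta^{(k)}_{\rm SD},\theta\big)\le\frac{\sigma^4}{J_n(g)}+\frac{C_q\delta^{-9}}k.$$

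**Lemma C.2.** For such $g$, put $\alpha=\int g\,dF_n$ and
$$f_n(x)=-\frac1\alpha\int g[x,t]\,dF_n(t).$$
Then the supremum norm and the Lipschitz constant of $f_n$ are at most $C_q\delta^{-9}$, and
$$r_n(\widehat\beta_{f_n},\theta)^{1/2}\le\sigma^2J_n(g)^{-1/2}+C_q\delta^{-9}n^{-1/2}.$$

### C.1 Proof of Proposition C.1

For $x\in[0,M]$, regard $(x+\lambda)^2f_n(x)-(x+\lambda)$ as a function of $(x+\lambda)^{-1}$. It is $C_q\delta^{-9}$-Lipschitz. By Jackson's theorem, a polynomial of degree at most $k-1$ approximates it within $C_q\delta^{-9}/k$. So there is a function $f$, of the form that defines $\mathcal S_k$, with $|f-f_n|\le C_q\delta^{-9}/k$ on $[0,M]$.

On the event $\|\widehat\Sigma\|<M$, this gives
$$\|\widehat\beta_f-\widehat\beta_{f_n}\|_\Sigma\le C_q\delta^{-9}\|\widehat b\|/k.$$
On the complement, use the ridge estimator, which also lies in $\mathcal S_k$. By (A.1), its contribution to the risk is exponentially small in $n$. Lemma C.2 now gives
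$$\Big(\mathbb E\min_{a\in\mathcal S_k}\big(\sigma^2+\mathcal L(a)\big)\Big)^{1/2}\le\sigma^2J_n(g)^{-1/2}+C_q\delta^{-9}/k.$$
Apply Lemma A.1 conditionally on $(X',y')$. ∎

### C.2 Proof of Lemma C.2

We have $\alpha\ge q/(2\sigma^2)$. The bounds on $f_n$ follow because $|g[x,t]|\le\|g'\|_\infty$ and both partial derivatives of $g[x,t]$ are at most $\|g''\|_\infty/2$ in absolute value.

Form $K$ and $y$ from the $n_1$ samples consisting of $(x_0,y_0)$ and $(X',y')$. Put $K'=X'X'^\top/n$ and $\omega=X'x_0/n$. Let $\nu$ be the spectral measure of $K$ at coordinate $0$. We claim that
$$(g(K)y)_0=\int\Psi(t)\,d\nu(t),\qquad \Psi(t)=g(t)y_0+x_0^\top\widehat\beta_{g[\cdot,t]}.\tag{C.1}$$

Note that $x_0^\top\widehat\beta_\varphi=\omega^\top\varphi(K')y'$ for any function $\varphi$. For $g(x)=1/(x-z)$, identity (C.1) therefore reads
$$\big((K-z)^{-1}y\big)_0=\big[(K-z)^{-1}\big]_{00}\big(y_0-\omega^\top(K'-z)^{-1}y'\big),$$
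which is block inversion. Expanding in $1/z$ proves (C.1) for polynomials. Approximation then proves it for all $C^1$ functions.

Replacing $\nu$ by $F_n$ in (C.1) gives
$$\int\Psi\,dF_n=\alpha\big(y_0-x_0^\top\widehat\beta_{f_n}\big).$$
The error made is
$$\int\Psi\,d(\nu-F_n)=-\int_0^\infty\Psi'(t)\,(\nu-F_n)([0,t])\,dt.$$
Since $x_0$ is independent of $(X',y')$, we have $\|\Psi'(t)\|_{L^4}\le C\delta^{-9}$ for all $t$. By Hölder's inequality and Lemma A.3, the error has $L^2$ norm at most $C\delta^{-9}n^{-1/2}$.

Exchangeability gives $\mathbb E(g(K)y)_0^2=\int g^2d\mu_n$. Hence
$$r_n(\widehat\beta_{f_n},\theta)^{1/2}\le\frac1\alpha\Big(\int g^2d\mu_n\Big)^{1/2}+C_q\delta^{-9}n^{-1/2}.$$
Finally, $J_n(g)=2\sigma^2\alpha-\int g^2d\mu_n\le\sigma^4\alpha^2/\int g^2d\mu_n$. ∎

## D The Limiting Variational Problem

Assume the hypotheses of Theorem 3.3.

**Lemma D.1.** The measures $F_n$ and $\mu_n$ converge weakly to measures $F$ and $\mu$ on $[0,M]$, with $\mu\ge\sigma^2F$. The Stieltjes transform $v(z)=\int(x-z)^{-1}dF(x)$ satisfies (3.1), and
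$$\int\frac{d\mu(x)}{x-z}=\sigma^2v(z)+\int\frac{tv(z)}{1+tv(z)}\,dG(t).\tag{D.1}$$

Put $J(g)=2\sigma^2\int g\,dF-\int g^2d\mu$.

**Lemma D.2.** We have $\mathrm{df}<1$ and $\sup_gJ(g)=\sigma^2(1-\mathrm{df})$. The supremum may be taken over all bounded continuous functions, or over $\bigcup_\delta\mathcal G_\delta$.

**Lemma D.3.** Let $\mathrm{df}_\eta$ be computed from the restrictions of $\kappa$ and $G$ to $(\eta,L]$. Then $\liminf_{\eta\downarrow0}\mathrm{df}_\eta\ge\mathrm{df}$.

### D.1 Proof of Lemma D.1

Write $K=n^{-1}\sum_jt_jz_jz_j^\top$ and $y=\sum_j\sqrt{t_j}\beta_jz_j+\varepsilon$, with independent $z_j\sim N(0,I_{n_1})$. Fix $s>0$. Let $R=(K+s)^{-1}$, and let $R_j$ be the same resolvent without the $j$th summand. Put
$$v_n=\int\frac{dF_n(x)}{x+s},\qquad q_j=\frac{z_j^\top R_jz_j}n.$$

The conditional variance of $q_j$ given $R_j$ is $O(1/n)$. Also $|\operatorname{tr}R_j-\operatorname{tr}R|\le1/s$, and $\operatorname{tr}R/n_1$ concentrates by Lemma A.3. Hence $\sup_j\mathbb E|q_j-v_n|\to0$.

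The Sherman–Morrison formula gives $z_j^\top Rz_j/n=q_j/(1+t_jq_j)$, which is $1$-Lipschitz in $q_j\ge0$. Flipping the sign of $z_j$ shows that $\mathbb Ez_i^\top Rz_j=0$ for $i\ne j$. Expanding $\mathbb E\operatorname{tr}(KR)$ and $\mathbb Ey^\top Ry$ yields
$$1-sv_n=\int\frac{v_n}{1+tv_n}\,d\kappa_n+o(1),\qquad \int\frac{d\mu_n(x)}{x+s}=\sigma^2v_n+\int\frac{tv_n}{1+tv_n}\,dG_n+o(1).$$

The limit of the first equation has a unique nonnegative solution, by monotonicity. So both transforms converge on the negative axis. By (A.1), the measures are tight and their limits are supported in $[0,M]$. Analytic continuation gives (3.1) and (D.1). The inequality $\mu\ge\sigma^2F$ follows from $\mu_n\ge\sigma_n^2F_n$. ∎

### D.2 Proof of Lemma D.2

Let $g_*=\sigma^2\,dF/d\mu$, which takes values in $[0,1]$. Then $J(g)=\int g_*^2d\mu-\int(g-g_*)^2d\mu$. By approximation in $L^2(\mu)$, both suprema equal $\sigma^2\int g_*\,dF$. It remains to compute $g_*$.

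**The set $D$.** Put $w=-1/v$. Equation (3.1) becomes $z=\Phi(w)$, where
$$\Phi(w)=w+\int\frac w{w-t}\,d\kappa(t),\qquad \operatorname{Im}\Phi(w)=\operatorname{Im}w\,\Big(1-\int\frac{t\,d\kappa(t)}{|w-t|^2}\Big).$$
Let $\Omega$ be the set of $w\in\mathbb C^+$ with $\int t|w-t|^{-2}d\kappa\le1$. For $w_1,w_2\in\Omega$,
$$\frac{\Phi(w_1)-\Phi(w_2)}{w_1-w_2}=1-\int\frac{t\,d\kappa(t)}{(w_1-t)(w_2-t)},$$
where the left side means $\Phi'(w_1)$ if $w_1=w_2$. The product $(w_1-t)(w_2-t)$ is never a positive real number. Together with Cauchy–Schwarz, this shows that the integral has real part strictly below $1$. Thus $\Phi$ is injective on $\Omega$, with nonzero derivative.

This proves the uniqueness asserted in Section 3.2. By the inverse function theorem, $D$ is open and $v$ extends analytically across it. Stieltjes inversion and (D.1) give, on $D$,
$$dF=\frac1\pi\operatorname{Im}v(x)\,dx,\qquad d\mu=(\sigma^2+\Theta)\,dF.$$
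So $g_*=\sigma^2/(\sigma^2+\Theta)$ on $D$.

**The complement of $D$.** Let $x\notin D$, and consider $w=w(x+i\eta)$ as $\eta\downarrow0$. By Cauchy–Schwarz, $\Phi(w)-w$ is bounded on $\Omega$, so $w$ stays bounded. A limit point in $\mathbb C^+$ would put $x$ in $D$. Hence $\operatorname{Im}w\to0$.

For $F$-almost every $x$, differentiation of measures gives
$$\liminf_{\eta\downarrow0}\operatorname{Im}v(x+i\eta)\ge\liminf_{\eta\downarrow0}\frac{F([x-\eta,x+\eta])}{2\eta}>0.$$
Since $\operatorname{Im}v=\operatorname{Im}w/|w|^2$, it follows that $w\to0$.

For $\rho>0$ and $w\in\Omega$, Cauchy–Schwarz also gives
$$\Big|\int_{(0,\rho)}\frac w{w-t}\,d\kappa\Big|\le\kappa((0,\rho))+\Big(\int_{(0,\rho)}t\,d\kappa\Big)^{1/2}.$$
The integral over $[\rho,L]$ tends to zero with $w$. Letting $\rho\downarrow0$ shows that $x=\lim\Phi(w)=\kappa(\{0\})$. Thus $F$ is carried by $D$ and the single point $\tau=\kappa(\{0\})$.

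Suppose $F(\{\tau\})>0$. Then $-i\eta\,v(\tau+i\eta)\to F(\{\tau\})$, so $|tv/(1+tv)|\le|v|/\operatorname{Im}v$ stays bounded. By (D.1), $\mu(\{\tau\})=\sigma^2F(\{\tau\})$, and hence $g_*(\tau)=1$.

Therefore $\int g_*\,dF=1-\mathrm{df}$. This is positive, because $g_*>0$ holds $F$-almost everywhere. ∎

### D.3 Proof of Lemma D.3

Let $\Phi_\eta$ correspond to the restricted measure, and put $\tau_\eta=\kappa([0,\eta])$. Then $\Phi_\eta+\tau_\eta\to\Phi$ locally uniformly on $\mathbb C^+$.

Fix $x\in D$. By Hurwitz's theorem, for small $\eta$ the equation $\Phi_\eta(w)=x-\tau_\eta$ has a root in $\mathbb C^+$, and this root converges to $w(x)$. Hence the integrand defining $\mathrm{df}_\eta$, evaluated at $x-\tau_\eta$, converges to the integrand defining $\mathrm{df}$ at $x$. Apply Fatou's lemma. ∎

## E Proofs of the Main Results

### E.1 Proof of Theorem 3.1(b)

Both $r_n(\widehat\beta_{\rm SD}^{(k)},\theta)$ and $\mathcal B_{n+m}(\theta)$ are at most $C$. We may therefore assume that $k$ exceeds any fixed constant. Set $\delta=k^{-1/10}$, so that
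$$\delta^{-9}n^{-1/4}\le\delta^{-9}/k=\delta.$$
By Proposition B.1, some $g\in\mathcal G_\delta$ satisfies $J_n(g)\ge\sigma^4/\mathcal B_{n+m}(\theta)-C\delta$. For large $k$, this is bounded below by a positive constant. Proposition C.1 then gives $r_n(\widehat\beta_{\rm SD}^{(k)},\theta)\le\mathcal B_{n+m}(\theta)+C\delta$. ∎

### E.2 Proof of Theorems 3.3 and 3.1(a)

Fix $g\in\bigcup_\delta\mathcal G_\delta$ with $J(g)>0$. Lemma D.1 and Proposition C.1 give $\limsup r_n(\widehat\beta_{\rm SD}^{(k_n)},\theta_n)\le\sigma^4/J(g)$. Optimizing over $g$ with Lemma D.2,
$$\limsup r_n\big(\widehat\beta_{\rm SD}^{(k_n)},\theta_n\big)\le\frac{\sigma^2}{1-\mathrm{df}}.$$

For the converse, fix $\eta\in(0,1)$ that is not an atom of $\kappa$ or $G$. The covariance of $\theta_n^\eta$ has rank at most $Ln/\eta$. So Proposition B.1 applies to $\theta_n^\eta$, with $L/\eta$ in place of $L$.

For fixed $\delta$, the class $\mathcal G_\delta$ is bounded and equicontinuous. The convergence of the functionals $J_n$ given by Lemma D.1 is therefore uniform on it. Let $n\to\infty$ and then $\delta\downarrow0$. Lemmas A.2 and D.2 give
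$$\liminf\mathcal B_{n+m}(\theta_n)\ge\liminf\mathcal B_{n+m}(\theta_n^\eta)\ge\frac{\sigma^2}{1-\mathrm{df}_\eta}.$$
Now let $\eta\downarrow0$ and use Lemma D.3. Since $\mathcal B_{n+m}\le\mathcal B_n\le r_n(\widehat\beta_{\rm SD}^{(k_n)},\cdot)$, Theorem 3.3 follows.

The same argument works along subsequences. Every sequence $\theta_n\in\mathcal P_n(L)$ has, inside any subsequence, a further subsequence along which $\kappa_n$, $G_n$ and $\sigma_n$ converge. Along it, $e_{n,k_n}(\theta_n)\to0$. This proves Theorem 3.1(a). ∎

### E.3 Proof of Theorem 3.2

Write $\widehat\beta=\widehat\beta_{\rm SD}^{(k)}$ and put
$$\Delta=(\widehat\beta-\beta)^\top\Sigma(\widetilde\beta-\widehat\beta)/d,$$
with $\Delta=0$ if $d=0$. The stated identity is the expansion of a square. The minimum loss on the line through $\widehat\beta$ and $\widetilde\beta$ is $\mathcal L(\widehat\beta)-\Delta^2$.

Draw $m$ new samples and fit least squares on this line, returning $\widehat\beta$ if the regressor vanishes. The result is an equivariant estimator based on $n+m$ samples. By Lemma A.1,
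$$\mathcal B_{n+m}(\theta)\le\Big(1+\frac1{m-2}\Big)\big(r_n(\widehat\beta,\theta)-\mathbb E\Delta^2\big).$$
Rearrange, using $\mathcal B_{n+m}(\theta)\le C$. ∎

### E.4 Proof of Corollary 3.4

(a) Let $f$ be continuous. By (A.1), changing $f$ outside $[0,M]$ does not affect $\mathcal R^{\rm pred}(f)$, so we may take $f$ bounded. The loss in (F1) is then bounded in $L^2$ and converges in $L^1$. The estimator is equivariant, so Theorem 3.3 gives $\sigma^2+\mathcal R^{\rm pred}(f)\ge\sigma^2/(1-\mathrm{df})$.

Conversely, fix $g\in\bigcup_\delta\mathcal G_\delta$ with $J(g)>0$. The functions $f_n$ of Lemma C.2 converge locally uniformly to a continuous function $f$. Apply (F1) with sample size $n-m$, noting that $(n-m)/n\to1$. This gives $\mathcal L(\widehat\beta_{f_n})\to\mathcal R^{\rm pred}(f)$ in probability. By Fatou's lemma and Lemma C.2, $\sigma^2+\mathcal R^{\rm pred}(f)\le\sigma^4/J(g)$. Optimize over $g$.

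(b) Write $\widehat\beta=\widehat\beta^{(k_n)}_{\rm SD}$. Apply Theorem 3.2 to the estimator in (F1), with $f$ bounded and nearly optimal. This shows that $\mathbb E(\mathcal L(\widehat\beta)-\mathcal R_*)_+\to0$. By (a) and Theorem 3.3, also $\mathbb E\mathcal L(\widehat\beta)\to\mathcal R_*$. Hence $\mathcal L(\widehat\beta)\to\mathcal R_*$ in $L^1$.

Theorem 3.2 and the inequality $2|\Delta|d\le|\Delta|(1+d^2)$ now prove the claim for $\widehat\beta^\circ=\widehat\beta$. Taking $\widetilde\beta$ to be any other admissible $\widehat\beta^\circ$ shows that $\|\widehat\beta^\circ-\widehat\beta\|_\Sigma\to0$ in probability. The general claim follows. ∎

## F Proof of Proposition 3.5

### F.1 Proof of Part (a)

Here $\mathrm{df}>0$, so $\mathcal R_*>0$ by Corollary 3.4(a). Let $\widetilde\beta$ minimize $\|y-Xu\|$ over the set $\{u:Xu\in\{\pm1\}^n\}$. Set $\widetilde\beta=0$ if there is no unique minimizer. This estimator is equivariant, and $\beta$ is feasible.

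Suppose that a feasible $u\ne\beta$ fits at least as well as $\beta$. Then $X(u-\beta)$ has entries in $\{0,\pm2\}$ and norm at most $2\|\varepsilon\|$. It therefore has at most $\|\varepsilon\|^2$ nonzero entries. With probability tending to one, $\|\varepsilon\|^2\le n/20$. In that case, deleting some $\lfloor n/20\rfloor$ rows of $X$ leaves a matrix of rank below $p$.

A subspace of dimension $j$ contains at most $2^j$ sign vectors [15]. Exposing the columns one at a time, a given deletion is rank deficient with probability at most $2^{p-0.95n}\le2^{-0.45n}$. There are at most $2^{0.29n}$ deletions. A union bound completes the proof. ∎

### F.2 Proof of Part (b)

Take $p\le n/2$, $\sigma=1$ and $\Sigma=\operatorname{diag}(\rho,\rho^2,\dots,\rho^p)$, with $\rho$ small. Write $X=Z\Sigma^{1/2}$ and $u=\Sigma^{1/2}\beta$. Let $S$ be the support of $u$.

**The oracle.** Order the left singular vectors of $X$ by decreasing singular value, and let $P_S$ project onto those indexed by $S$. The estimator $X^+P_Sy$ is equivariant. Its loss is
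$$\big\|Z^+\big(P_S\varepsilon-(I-P_S)Zu\big)\big\|^2.$$

Let $Z=QR$ be the Gram–Schmidt decomposition. As $\rho\downarrow0$, the top $j$ left singular vectors come to span the first $j$ columns of $Z$. Hence $\|(I-P_S)Zu\|^2$ tends to
$$\sum_{j\notin S}\Big(\sum_{i>j}R_{ji}u_i\Big)^2.$$
The entries $R_{ji}$ with $i>j$ are independent standard Gaussians. So this limit has $L^2$ norm at most $\sqrt3\,p\|u\|^2$.

We also have the standard bound $\mathbb E\|Z^+\|^4\le Cn^{-2}$ for large $n$. Dominated convergence and Cauchy–Schwarz give an absolute constant $C_1\ge1$ such that, for fixed $n$ and $u$ and all small $\rho$,
$$\mathcal B_n(\theta)-1\le C_1\big(|S|+p\|u\|^2\big)/n.\tag{F.1}$$

Now set $a^2=8C_1$, $p=\lfloor n/a^2\rfloor$ and $\pi_0=e^{-a^2}/8$. Let the $u_j$ be independent, equal to $a/\sqrt n$ with probability $\pi_0$ and to zero otherwise. Then $\beta^\top\Sigma\beta=\|u\|^2\le1$. There are finitely many values of $u$, so one $\rho$ makes (F.1) valid for all of them. The prior average of the right side of (F.1) is at most $\pi_0a^2p/(4n)$.

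**An arbitrary predictor.** The average excess risk of any predictor is at least the sum of the expected posterior variances of the $u_j$. To bound the $j$th term from below, reveal all the other coordinates of $u$. What remains is a two-point Gaussian location problem with squared separation $a^2\|z_j\|^2/n$, where $z_j$ is the $j$th column of $Z$.

Let $\widehat\pi$ be the posterior probability that $u_j\ne0$. Then
$$\mathbb E\widehat\pi=\pi_0,\qquad \mathbb E\widehat\pi^2\le\frac{\pi_0^2}{1-\pi_0}\,\mathbb Ee^{a^2\|z_j\|^2/n}\le\frac{\pi_0}2$$
for large $n$, because the last expectation tends to $e^{a^2}$. Each expected posterior variance is therefore at least $\pi_0a^2/(2n)$, and their sum is at least $\pi_0a^2p/(2n)$.

The prior average of $r_n(\widehat y,\theta)-\mathcal B_n(\theta)$ is thus at least $\pi_0a^2p/(4n)$, which tends to $\pi_0/4$. This proves (b) with $c_1=\pi_0/8$. ∎
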